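\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\bA{\mathbb{A}}
\def\bP{\mathbb{P}}
\def\bQ{\mathbb{Q}}
\def\bR{\mathbb{R}}
\def\bZ{\mathbb{Z}}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Products of three norms and hyperelliptic curves]{Products of three norms and families of hyperelliptic curves violating the Hasse principle}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In 2014, Nguyen constructed algebraic families of hyperelliptic curves of genus $n$ over $\bQ$, for $n>5$ and $n\not\equiv 0\pmod 4$, whose members have no zero-cycles of odd degree and violate the Hasse principle because of the Brauer--Manin obstruction. We give a short proof of this theorem, using one explicit equation and one quaternion algebra that becomes constant over every completion. The proof applies to every genus $n\ge 2$ and to every number field.
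\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This article gives a short proof of the theorem below.

\begin{theorem}[see Theorem \ref{family-theorem}]
\label{main-theorem}
Let $n\ge 2$ be an integer. For every $t\in\bQ$, the equation
\begin{equation}
\label{main-equation}
\cC_t:\quad z^2=3(x^2-17)(x^2+17)\prod_{j=1}^{n-1}\bigl((x-t)^2+j^2\bigr)
\end{equation}
defines a smooth hyperelliptic curve of genus $n$ which is a counterexample to the Hasse principle explained by the Brauer--Manin obstruction, and which has no zero-cycle of odd degree over $\bQ$. Each $\overline{\bQ}$-isomorphism class of curves occurs for only finitely many $t$.
\end{theorem}

An equation $z^2=F(x)$ always stands for the smooth projective model of the affine curve. Following \cite{poonen-family}, a one-parameter family of curves over a number field $k$ is called an \textit{algebraic family} when every value of the parameter in $k$ gives a smooth curve. Thus \eqref{main-equation} is an algebraic family, and it is not isotrivial.

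Let $\cC$ be a smooth, projective, geometrically irreducible curve over $k$. Its Brauer--Manin set $\cC(\bA_k)^{\Br}$ consists of the points $(P_v)\in\prod_v\cC(k_v)$ such that $\sum_v\inv_v\cA(P_v)=0$ for all $\cA\in\Br(\cC)$. This set contains $\cC(k)$. If it is empty although no $\cC(k_v)$ is empty, then $\cC$ is a \textit{counterexample to the Hasse principle explained by the Brauer--Manin obstruction}. We borrow two abbreviations from \cite{nguyen}: such a curve \textit{satisfies HP1}, and a curve without zero-cycles of odd degree over $k$ \textit{satisfies HP2}.

Non-isotrivial algebraic families violating the Hasse principle were found in genus one by Colliot-Th\'el\`ene and Poonen \cite{ct-poonen}, and Poonen \cite{poonen-family} wrote one down. Coray and Manoil \cite{coray-manoil} gave a single curve over $\bQ$ satisfying HP1 and HP2 in each genus $n\ge2$. Nguyen \cite[Theorem 1.1]{nguyen} obtained algebraic families of such curves for $n>5$ and $n\not\equiv0\pmod 4$, and Theorem \ref{main-theorem} contains that result. Later, Huang and Liang \cite{huang-liang} constructed families satisfying HP1 over any number field for $n\equiv1\pmod4$. In another direction, Bhargava, Gross and Wang \cite{bgw} proved that HP2 holds for a positive proportion of the everywhere locally solvable hyperelliptic curves over $\bQ$ of any given genus.

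The proof in \cite{nguyen} maps the curves to intersections of two quadrics in $\bP^5$ and computes the obstruction on those threefolds. One must then parametrize rational points on auxiliary conics, produce points at two bad primes by Hensel's lemma, and apply a separability criterion. The last two steps cause the restrictions on $n$. The construction in \cite{huang-liang} maps the curves to del Pezzo surfaces of degree four, and depends on four parameters chosen by class field theory.

We use instead a biquadratic extension $k(\sqrt a,\sqrt b)$ such that one of $a,b,ab$ is a square in each completion of $k$. Our curves are $z^2=F(x)$, where $F$ is a constant $c$ times a product of three norms, one from each quadratic subfield. In \eqref{main-equation} we have $(a,b,c)=(17,-1,3)$. Whichever of $a,b,ab$ is a square in $k_v$, the polynomial $F$ has a root in $k_v$ and the algebra $(a,x^2-ab)$ becomes constant over $k_v$. So there is no need to search for local points or to study their coordinates.

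This mechanism is not new. The failure of the Hasse principle for the equation
\[
(x_1^2-ay_1^2)(x_2^2-by_2^2)(x_3^2-aby_3^2)=c
\]
is analysed, with a quaternion algebra of the same kind, by Colliot-Th\'el\`ene \cite[Proposition 5.1]{ct-tori}. The work closest to ours concerns the genus two curves $z^2=c(x^2+1)(x^2-q)(x^2+q)$, which include the case $n=2$, $t=0$ of \eqref{main-equation}. Creutz \cite[Section 4]{creutz} used them to produce nontrivial elements of Tate--Shafarevich groups, and Creutz and Viray \cite{creutz-viray} treated such twists by means of locally constant Brauer classes. What we add is the observation that $x^2+1$ may be replaced by a product of any number of norms of linear polynomials. This raises the genus at will and lets the branch points move, while separability remains evident. No result of the papers mentioned so far is used in our proofs.

The same argument gives the following, with one extra lemma to choose $a,b,c$.

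\begin{theorem}
\label{second-theorem}
For every number field $k$ and every $n\ge2$, there is a non-isotrivial algebraic family of hyperelliptic curves of genus $n$ over $k$ all of whose members satisfy HP1 and HP2.
\end{theorem}

Section \ref{curves-section} computes the obstruction, Section \ref{triples-section} supplies the triples $(a,b,c)$, and Section \ref{families-section} writes down the families.

\section{The Hasse principle for certain hyperelliptic curves}
\label{curves-section}

We first state the three textbook facts about Brauer groups on which the argument rests. Brauer groups are written additively, and $(r,s)$ denotes the class of a quaternion algebra.

\begin{lemma}[{\cite[Chapter XIV, \S\S1--2]{serre}}]
\label{symbol-lemma}
Let $K$ be a field of characteristic zero. The symbol $(r,s)\in\Br(K)$ is bilinear on $K^\times/K^{\times2}$, and $(r,u^2-rw^2)=0$ whenever $u,w\in K$ and $u^2-rw^2\ne0$. Every class in $\Br(K)$ that is split by $K(\sqrt r)$ equals $(r,s)$ for some $s\in K^\times$.
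\end{lemma}

\begin{lemma}[{\cite[Sections 6.6 and 6.8]{poonen-book}}]
\label{purity-lemma}
Let $\cC$ be a smooth, geometrically irreducible curve over a field $K$ of characteristic zero. Then $\Br(\cC)$ injects into $\Br(K(\cC))$, and its image consists of the classes with trivial residue at every closed point $P$. For $r\in K^\times$ and $f\in K(\cC)^\times$, the residue of $(r,f)$ at $P$ is the class of $r^{\ord_P(f)}$ in $K(P)^\times/K(P)^{\times2}$.
\end{lemma}

\begin{lemma}[{\cite[Section 1.5]{poonen-book}}]
\label{reciprocity-lemma}
For a number field $k$, the local invariants $\inv_v:\Br(k_v)\to\bQ/\bZ$ are injective, and the sequence
\[
0\longrightarrow\Br(k)\longrightarrow\bigoplus_v\Br(k_v)\xrightarrow{\ \sum\inv_v\ }\bQ/\bZ\longrightarrow0
\]
is exact. Restriction to a finite extension of $k_v$ multiplies the invariant by the degree of the extension.
\end{lemma}

All of the arithmetic of our curves is contained in the next result.

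\begin{theorem}
\label{curve-theorem}
Let $k$ be a number field, and let $a,b,c\in k^\times$ satisfy the following two conditions.
\begin{itemize}
\item[(A1)] None of $a,b,ab$ is a square in $k$, but for every place $v$ at least one of them is a square in $k_v$.
\item[(A2)] Among the places $v$ at which neither $a$ nor $b$ is a square, there is exactly one, say $v_0$, such that $(a,c)\ne0$ in $\Br(k_v)$.
\end{itemize}
Let $\theta_1,\dots,\theta_m\in k(\sqrt b)$ with $m\ge1$, let $\bar\theta_j$ be the conjugate of $\theta_j$ over $k$, and put $G(x)=\prod_{j}(x-\theta_j)(x-\bar\theta_j)$. Suppose also that
\begin{itemize}
\item[(S)] the polynomial $F(x)=c(x^2-a)(x^2-ab)G(x)$ is separable.
\end{itemize}
Then the curve $\cC:z^2=F(x)$ satisfies HP1 and HP2.
\end{theorem}

\begin{proof}
$\bullet$ \textit{Step 1. $\cC$ has points over every completion.}

The polynomial $F$ has a root in each of $k(\sqrt a)$, $k(\sqrt b)$ and $k(\sqrt{ab})$. By (A1), it has a root $\rho$ in any given $k_v$, and then $(\rho,0)\in\cC(k_v)$.

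\smallskip
$\bullet$ \textit{Step 2. The class $\cA=(a,x^2-ab)\in\Br(k(\cC))$ lies in $\Br(\cC)$.}

At a zero $P$ of $x^2-ab$, the other factors of $F$ are units by (S), so that $\ord_P(x^2-ab)=2\ord_P(z)$. At a pole $P$, we have $\ord_P(x^2-ab)=2\ord_P(x)$. Thus $x^2-ab$ has even order everywhere, and Lemma \ref{purity-lemma} applies.

\smallskip
$\bullet$ \textit{Step 3. Over $k_v$, the class $\cA$ is zero if $v\ne v_0$, and is the constant class $(a,c)$ if $v=v_0$.}

By Lemma \ref{purity-lemma} we may compute in $\Br(k_v(\cC))$, where we use Lemma \ref{symbol-lemma}.

$\star$ \textit{Case 1. $a$ is a square in $k_v$.} Then $\cA=0$.

$\star$ \textit{Case 2. $b$ is a square in $k_v$.} Then $\cA=(ab,x^2-ab)=0$.

$\star$ \textit{Case 3. Neither $a$ nor $b$ is a square in $k_v$.} By (A1), $ab$ is a square in $k_v$. Write $\prod_j(x-\theta_j)=U+\sqrt b\,V$ with $U,V\in k[x]$. Then $G=U^2-bV^2$, and so $(a,G)=(b,G)=0$. The equation of $\cC$ shows that $x^2-ab$ equals $c(x^2-a)G$ up to a square. Hence
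\[
\cA=(a,c)+(a,x^2-a)+(a,G)=(a,c).
\]
By (A2), the place $v_0$ falls under Case 3, and $(a,c)$ vanishes at every other place that does.

\smallskip
$\bullet$ \textit{Step 4. $\cC$ satisfies HP1 and HP2.}

Let $L/k$ be a finite extension, and take any point $P_w\in\cC(L_w)$ for each place $w$ of $L$. The class $(a,c)$ has invariant $1/2$ at $v_0$, so Step 3 and Lemma \ref{reciprocity-lemma} give
\begin{equation}
\label{sum-equation}
\sum_w\inv_w\cA(P_w)=\sum_{w\mid v_0}\frac{[L_w:k_{v_0}]}{2}=\frac{[L:k]}{2}\quad\text{in }\bQ/\bZ.
\end{equation}
For $L=k$ this shows that $\cC(\bA_k)^{\Br}=\emptyset$, which together with Step 1 is HP1.

Now let $P$ be a closed point of $\cC$, let $L$ be its residue field, and take $P_w=P$ for all $w$. Since $\cA(P)\in\Br(L)$, the left side of \eqref{sum-equation} vanishes by Lemma \ref{reciprocity-lemma}, and so $[L:k]$ is even. Every closed point therefore has even degree, which is HP2.
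\end{proof}

\section{Existence of the triples $(a,b,c)$}
\label{triples-section}

Here we show that (A1) and (A2) can be met. Only the first lemma is needed for Theorem \ref{main-theorem}. In both proofs we use that if $l$ is an odd prime and $a,b\in\bZ_l^\times$, then one of $a,b,ab$ is a square in $\bQ_l$, because $\bZ_l^\times/\bZ_l^{\times2}$ has order two.

\begin{lemma}
\label{rational-triple-lemma}
The triple $(a,b,c)=(17,-1,3)$ satisfies \textup{(A1)} and \textup{(A2)} over $\bQ$.
\end{lemma}

\begin{proof}
The number $17$ is a square in $\bR$ and in $\bQ_2$, and $-1$ is a square in $\bQ_{17}$. At every other prime both are units, so (A1) holds.

The places considered in (A2) are thus odd primes $l\ne17$. For such a prime with $l\ne3$, both $17$ and $3$ are $l$-adic units, so $(17,3)=0$ in $\Br(\bQ_l)$. Since $17\equiv-1\equiv2\pmod3$, neither $17$ nor $-1$ is a square in $\bQ_3$, and the Hilbert symbol $(17,3)_3$ equals $\left(\frac{17}{3}\right)=-1$. Hence (A2) holds with $v_0=3$.
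\end{proof}

\begin{lemma}
\label{general-triple-lemma}
Over every number field $k$, some triple $(a,b,c)$ satisfies \textup{(A1)} and \textup{(A2)}.
\end{lemma}

\begin{proof}
By Dirichlet's theorem, choose prime numbers $a\equiv1\pmod8$ and $b\equiv1\pmod a$ that are unramified in $k$. Each of $a,b,ab$ has valuation one at some place of $k$, so none is a square in $k$. The number $b$ is a square in $\bQ_a$. The number $a$ is a square in $\bR$, in $\bQ_2$ and, by quadratic reciprocity, in $\bQ_b$. Hence one of $a,b,ab$ is a square in each completion of $\bQ$, and therefore in each completion of $k$. This is (A1).

The Chebotarev density theorem for $k(\sqrt a,\sqrt b)/k$ gives finite places $v_0,v_1$ such that $a$ is a non-square at both, while $b$ is a non-square at $v_0$ and a square at $v_1$. By Lemma \ref{reciprocity-lemma}, some class in $\Br(k)$ has invariant $1/2$ at $v_0$ and $v_1$, and invariant $0$ elsewhere. The extension $k(\sqrt a)$ has local degree two at $v_0$ and $v_1$, so it splits this class, by the same lemma. By Lemma \ref{symbol-lemma} the class equals $(a,c)$ for some $c\in k^\times$, and (A2) holds.
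\end{proof}

\section{Algebraic families of hyperelliptic curves of every genus}
\label{families-section}

It remains to let the roots $\theta_j$ in Theorem \ref{curve-theorem} move with a parameter, without meeting one another or the four fixed roots.

\begin{theorem}
\label{family-theorem}
Let $(a,b,c)$ satisfy \textup{(A1)} and \textup{(A2)} over a number field $k$, and let $n\ge2$. For $t\in k$, define
\[
\cC_t:\quad z^2=c(x^2-a)(x^2-ab)\prod_{j=1}^{n-1}\bigl((x-t)^2-bj^2\bigr).
\]
\begin{itemize}
\item[(i)] For every $t\in k$, the right-hand side is separable, and $\cC_t$ is a hyperelliptic curve of genus $n$ satisfying HP1 and HP2.
\item[(ii)] For every $s\in k$, only finitely many $t\in k$ are such that $\cC_t\cong\cC_s$ over $\bar k$.
\end{itemize}
\end{theorem}

\begin{remark}
Theorem \ref{main-theorem} is Theorem \ref{family-theorem} for the triple of Lemma \ref{rational-triple-lemma}. Theorem \ref{second-theorem} follows in the same way from Lemma \ref{general-triple-lemma}.
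\end{remark}

\begin{proof}[Proof of Theorem \ref{family-theorem}]
(i) The roots of the right-hand side fall into three groups:
\[
\pm\sqrt a,\qquad\pm\sqrt{ab},\qquad t\pm j\sqrt b\quad(1\le j\le n-1).
\]
Roots in the same group are visibly distinct. Roots in different groups generate different quadratic extensions of $k$, by (A1). So there are $2n+2$ distinct roots, and $\cC_t$ has genus $n$. Now apply Theorem \ref{curve-theorem} with $m=n-1$ and $\theta_j=t+j\sqrt b$.

(ii) In genus $n\ge2$, the hyperelliptic map is unique up to an automorphism of $\bP^1$. An isomorphism $\cC_t\cong\cC_s$ over $\bar k$ therefore induces a M\"obius transformation between the two branch loci. In particular, the cross-ratio of
\[
\sqrt a,\quad-\sqrt a,\quad\sqrt{ab},\quad t+\sqrt b
\]
is one of the finitely many cross-ratios of four branch points of $\cC_s$. The first three points do not depend on $t$, so this cross-ratio determines $t$.
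\end{proof}

\begin{remark}
In \cite{huang-liang} the parameter ranges over all of $\bP^1(k)$. To obtain such a family, substitute $t=1/(T^2-b)$ in Theorem \ref{family-theorem}. Since $b$ is not a square in $k$, this nonconstant function maps $\bP^1(k)$ into $k$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{bgw}
M.~Bhargava, B.~H.~Gross and X.~Wang, \textit{A positive proportion of locally soluble hyperelliptic curves over $\bQ$ have no point over any odd degree extension}, with an appendix by T.~Dokchitser and V.~Dokchitser, J. Amer. Math. Soc. \textbf{30} (2017), 451--493.

\bibitem{ct-tori}
J.-L.~Colliot-Th\'el\`ene, \textit{Groupe de Brauer non ramifi\'e d'espaces homog\`enes de tores}, J. Th\'eor. Nombres Bordeaux \textbf{26} (2014), 69--83; arXiv:1210.3644.

\bibitem{ct-poonen}
J.-L.~Colliot-Th\'el\`ene and B.~Poonen, \textit{Algebraic families of nonzero elements of Shafarevich--Tate groups}, J. Amer. Math. Soc. \textbf{13} (2000), 83--99.

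\bibitem{coray-manoil}
D.~Coray and C.~Manoil, \textit{On large Picard groups and the Hasse principle for curves and K3 surfaces}, Acta Arith. \textbf{76} (1996), 165--189.

\bibitem{creutz}
B.~Creutz, \textit{Locally trivial torsors that are not Weil--Ch\^atelet divisible}, Bull. Lond. Math. Soc. \textbf{45} (2013), 935--942; arXiv:1206.2420.

\bibitem{creutz-viray}
B.~Creutz and B.~Viray, \textit{Two torsion in the Brauer group of a hyperelliptic curve}, Manuscripta Math. \textbf{147} (2015), 139--167; arXiv:1403.2924.

\bibitem{huang-liang}
K.~Huang and Y.~Liang, \textit{Hasse principle violation for algebraic families of del Pezzo surfaces of degree $4$ and hyperelliptic curves of genus congruent to $1$ modulo $4$}, arXiv:2312.11204.

\bibitem{nguyen}
Nguyen Ngoc Dong Quan, \textit{Algebraic families of hyperelliptic curves violating the Hasse principle}, Pacific J. Math. \textbf{274} (2015), 141--182; arXiv:1407.7207.

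\bibitem{poonen-family}
B.~Poonen, \textit{An explicit algebraic family of genus-one curves violating the Hasse principle}, J. Th\'eor. Nombres Bordeaux \textbf{13} (2001), 263--274.

\bibitem{poonen-book}
B.~Poonen, \textit{Rational points on varieties}, Graduate Studies in Mathematics \textbf{186}, American Mathematical Society, 2017.

\bibitem{serre}
J.-P.~Serre, \textit{Local fields}, Graduate Texts in Mathematics \textbf{67}, Springer, 1979.

\end{thebibliography}

\end{document}
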